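\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\title{An Elementary Proof of the Global Risk Bound\\ in Concave Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\citet{Cha16} proved that least squares estimation of a concave sequence has mean
squared error of order $n^{-4/5}$, with no logarithmic factor. We give a short proof
of this theorem that needs no covering numbers, chaining or peeling. We split the
design into blocks and sum by parts once on each block. Concavity then bounds the
slope of the error on a block by the size of the error on the adjacent blocks. The
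bound in expectation uses only second moments of the noise. The high probability
bound and the extension to misspecified models are recovered as well.
\end{abstract}

\section{Introduction}

Concave regression is the problem of recovering a concave function $f$ from noisy
values $y_i=f(x_i)+z_i$, $1\le i\le n$. The least squares estimator (LSE) for this
problem goes back to \citet{Hil54}. Its consistency was proved by \citet{HP76}, its
behaviour at a point was studied by \citet{Mam91} and \citet{GJW01}, and rates in the
supremum norm were found by \citet{DFJ04}.

We take equally spaced design points, so that the mean vector belongs to the closed
convex cone
\[
K_n=\{\theta\in\R^n:\ 2\theta_i\ge\theta_{i-1}+\theta_{i+1}\ \text{ for } 2\le i\le n-1\}.
\]
Write $\Pi_K$ for the Euclidean projection onto a closed convex set $K$. The model,
the LSE and its risk are
\[
y=\theta^*+z,\qquad \hat\theta=\Pi_{K_n}(y),\qquad
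R(\hat\theta,\theta^*)=\frac1n\,\E\|\hat\theta-\theta^*\|^2 .
\]
Let $P_L$ be the orthogonal projection onto the space $L$ of affine sequences, and
let $V(\theta)=\max_i\theta_i-\min_i\theta_i$. For a noise level $\sigma>0$ put
\[
\rho(\theta)=\sigma^{8/5}\bigl(V((I-P_L)\theta)+\sigma\bigr)^{2/5}\,n^{-4/5}.
\]
Throughout, $C$ is a universal constant whose value may change between occurrences.

For $z\sim N(0,\sigma^2I)$ and $\theta^*\in K_n$, \citet{GS15} bounded the risk at
the rate $n^{-4/5}\log n$ and showed that $n^{-4/5}$ cannot be improved.
\citet[Theorem 2.1]{Cha16} removed the logarithm. He proved that, for each $x>0$,
\begin{equation}\label{old}
R(\hat\theta,\theta^*)\le C\rho(\theta^*)+\frac{2\sigma^2}{n}
\qquad\text{and}\qquad
\frac1n\|\hat\theta-\theta^*\|^2\le C\rho(\theta^*)+\frac{\sigma^2(2+17x)}{n},
\end{equation}
the second with probability greater than $1-e^{-x}-e^{-x^2/16}$. His proof first
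reduces the problem to a localized Gaussian supremum, following \citet{Cha14} and
\citet{Bel18}. It estimates that supremum by splitting $\theta^*$ into monotone
pieces, fixing the mode of the competing sequence, truncating, peeling off the
truncated part, and applying Dudley's integral with the entropy bound of
\citet{Dry09}. \citet[Theorem 5.2]{HW16} also obtain bounds free of logarithms by
estimating this supremum. Our purpose is to prove \eqref{old} directly, with summation
by parts and the Cauchy--Schwarz inequality in place of these tools.

Section~\ref{sec:main} states the theorem and outlines the argument.
Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:mis} treats a mean
vector that need not be concave.

\section{Main Result}\label{sec:main}

For the bound in expectation we assume only that
\begin{equation}\label{noise}
\E\langle z,a\rangle^2\le\sigma^2\|a\|^2\qquad\text{for all }a\in\R^n .
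\end{equation}
This holds for $N(0,\sigma^2I)$ noise, and for any centred, uncorrelated errors with
variances at most $\sigma^2$.

\begin{theorem}\label{main}
Let $n\ge1$ and $\theta^*\in K_n$. Under \eqref{noise},
\begin{equation}\label{exp}
R(\hat\theta,\theta^*)\le C\rho(\theta^*).
\end{equation}
If $z\sim N(0,\sigma^2I)$, then for each $x>0$, with probability at least $1-e^{-x}$,
\begin{equation}\label{hp}
\frac1n\|\hat\theta-\theta^*\|^2\le C\rho(\theta^*)+\frac{4\sigma^2x}{n}.
\end{equation}
\end{theorem}

Both statements in \eqref{old} follow, with the same dependence on $n$, $\sigma$ and
$\theta^*$. The bound \eqref{exp} also shows that a finite variance is enough, as is
known for isotonic regression \citep{Zha02}. Apart from basic properties of
projections, the only result we quote is the Gaussian concentration inequality, which
takes us from \eqref{exp} to \eqref{hp}.

\subsection{Proof Sketch for Theorem \ref{main}}

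We have to bound $\langle z,h\rangle$ for $h=\hat\theta-\theta^*$. On a block of
length $b$, the mean of the noise costs one degree of freedom. Summation by parts
bounds the rest by about $\sigma b^{3/2}$ times the largest slope of $h$ on the block.
Because $\hat\theta$ is concave, a large positive slope of $h$ persists on the block
to the left, and a large negative slope persists on the block to the right, up to the
local change $\kappa$ in the slope of $\theta^*$. The slope of $h$ is therefore at
most of order $\kappa+b^{-3/2}\|h\|_{\rm loc}$, where the norm is taken over three
consecutive blocks. The powers of $b$ cancel in the second term, and the block
contributes $\sigma^2+\sigma b^{3/2}\kappa$ to the squared error. No logarithm
appears. The slope of $\theta^*$ may change rapidly near the endpoints, so we use
shorter blocks there.

The ingredients have precedents. Projecting the noise onto a small subspace and
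controlling the remainder through differences of the signal is familiar from total
variation denoising \citep{DHL17,OvdG21}. \citet{DFJ04} use the fact that a large
\emph{value} of a difference of concave functions persists on one side of a point,
and Lemma~\ref{slope} is an analogue for slopes. Meshes graded by a power are
classical in spline approximation \citep{Ric69}. The projection inequalities and the
use of Gaussian concentration are standard; see \citet{Bel18}.

\section{Proof of Main Result}\label{sec:proof}

\subsection{Proof of Theorem \ref{main}}

The theorem follows quickly from the next proposition, which is proved in
Section~\ref{sec:key}.

\begin{proposition}\label{key}
Let $u\in K_n$ and assume \eqref{noise}. There are random variables $A,B\ge0$ with
$\E(A^2+2B)\le Cn\rho(u)$ such that
\[
\langle z,\theta-u\rangle\le A\|\theta-u\|+B\qquad\text{for all }\theta\in K_n .
\]
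\end{proposition}

We recall the Gaussian concentration inequality \citep[Theorem 5.6]{BLM13}: if
$z\sim N(0,\sigma^2I)$ and $F:\R^n\to\R$ is $1$-Lipschitz, then
$\P(F(z)>\E F(z)+\sigma\sqrt{2x})\le e^{-x}$ for $x>0$. By Jensen's inequality, a
nonnegative such $F$ satisfies
\begin{equation}\label{conc}
\P\bigl(F(z)^2\le 2\,\E F(z)^2+4\sigma^2x\bigr)\ge1-e^{-x}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $h=\hat\theta-\theta^*$. Since $\hat\theta$ is the projection of $y$ onto $K_n$,
we have $\langle y-\hat\theta,\theta^*-\hat\theta\rangle\le0$, that is,
$\|h\|^2\le\langle z,h\rangle$. Proposition~\ref{key} with $u=\theta^*$ gives
\[
\|h\|^2\le A\|h\|+B\le\tfrac12\|h\|^2+\tfrac12A^2+B .
\]
Hence $\|h\|^2\le A^2+2B$, and taking expectations proves \eqref{exp}. Projections
are $1$-Lipschitz, so \eqref{conc} applies to
$F(z)=\|\Pi_{K_n}(\theta^*+z)-\theta^*\|$ and yields \eqref{hp}.
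\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{sec:key}

If $n=1$, take $A=|z_1|$ and $B=0$. From now on $n\ge2$. We identify a vector in
$\R^n$ with its piecewise linear interpolant on $[1,n]$, and take derivatives only at
non-integer points. Let $d(t)=\min(t-1,n-t)$ be the distance from $t$ to the boundary.

We first define the blocks. Fix an integer $m$ with $m^5\ge n$, and set
\[
c=\frac{n-1}{2m^5},\qquad t_j=1+cj^5,\qquad t_{2m-j}=n-cj^5\qquad(0\le j\le m).
\]
The intervals $T_j=[t_{j-1},t_j)$, $1\le j\le 2m$, with the last one closed,
partition $[1,n]$. Let $b_j$ be the length of $T_j$. For $1<j<2m$ write
$U_j=T_{j-1}\cup T_j\cup T_{j+1}$.

\begin{lemma}\label{mesh}
The blocks have the following properties.
\begin{enumerate}
\item[(i)] The only integer in $T_1$ is $1$, and the only integer in $T_{2m}$ is $n$.
\item[(ii)] The lengths of adjacent blocks differ by a factor of at most $80$.
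\item[(iii)] If $i\in U_j$ is an integer with $1<i<n$, then
$b_j^{3/2}\le Cn^{1/2}m^{-3/2}\,d(i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because $b_1=b_{2m}=c<1$. With $r=\min(l,2m+1-l)$, we have
\[
b_l=c\bigl(r^5-(r-1)^5\bigr)\in[cr^4,5cr^4],\qquad
d\ge c(r-1)^5\ \text{ on } T_l .
\]
The values of $r$ for adjacent blocks are within a factor $2$, which gives (ii). For
(iii), let $T_l$ be the block containing $i$. Then $r\ge2$ by (i), so
$d(i)\ge cr^5/32$. Also $b_j\le80b_l\le400cr^4$ by (ii). Therefore
$b_j^{3/2}\le Cc^{3/2}r^6\le C\sqrt c\,m\,d(i)$, and $\sqrt c\,m\le n^{1/2}m^{-3/2}$.
\end{proof}

The next lemma deals with the noise on one block. A maximum over an empty set is
taken to be zero.

\begin{lemma}\label{abel}
For each $j$ there are random variables $\xi_j,M_j\ge0$, with
$\E\xi_j^2\le\sigma^2$ and $\E M_j^2\le\sigma^2b_j^3$, such that for all $h\in\R^n$,
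\[
\sum_{i\in T_j}z_ih_i\le \xi_j\Bigl(\sum_{i\in T_j}h_i^2\Bigr)^{1/2}
+M_j\max_{k,\,k+1\in T_j}|h_{k+1}-h_k| .
\]
\end{lemma}

\begin{proof}
Let $q$ be the number of integers in $T_j$, so that $q-1\le b_j$. If $q=0$, take
$\xi_j=M_j=0$. Otherwise let $\bar z$ be the average of $z_i$ over $i\in T_j$, and put
$S_k=\sum_{i\in T_j,\,i\le k}(z_i-\bar z)$. This sum vanishes at the last integer of
$T_j$, so summation by parts gives
\[
\sum_{i\in T_j}z_ih_i=\bar z\sum_{i\in T_j}h_i-\sum_{k,\,k+1\in T_j}S_k\,(h_{k+1}-h_k).
\]
The stated inequality thus holds with $\xi_j=\sqrt q\,|\bar z|$ and
$M_j=\sum_{k,\,k+1\in T_j}|S_k|$. By \eqref{noise}, $\E\xi_j^2\le\sigma^2$. If $S_k$
has $p\le q-1$ terms, then $S_k=\langle z,a\rangle$ with $\|a\|^2=p(q-p)/q\le b_j$,
so $\E S_k^2\le\sigma^2b_j$. As $M_j$ has $q-1\le b_j$ terms, the Cauchy--Schwarz
inequality gives $\E M_j^2\le\sigma^2b_j^3$.
\end{proof}

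Let $\nu_i=2u_i-u_{i-1}-u_{i+1}\ge0$ be the drop in the slope of $u$ at $i$, with
$\nu_1=\nu_n=0$, and let $\kappa_j=\sum_{i\in U_j}\nu_i$. Thus any two values of $u'$
on $U_j$ differ by at most $\kappa_j$. The following lemma is the only step that uses
the concavity of $\theta$.

\begin{lemma}\label{slope}
Let $\theta\in K_n$, $h=\theta-u$ and $1<j<2m$. If $k$ and $k+1$ are integers in
$T_j$, then
\[
|h_{k+1}-h_k|\le\kappa_j+Cb_j^{-3/2}\Bigl(\int_{U_j}h^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Put $t=k+\frac12$, so that $h'(t)=h_{k+1}-h_k$. We may assume that
$a=|h'(t)|-\kappa_j$ is positive. Since $\theta'$ is nonincreasing and $u'$ varies by
at most $\kappa_j$ on $U_j$,
\[
h'\ge h'(t)-\kappa_j\ \text{ on }T_{j-1},\qquad
h'\le h'(t)+\kappa_j\ \text{ on }T_{j+1}.
\]
So $h'\ge a$ on $T_{j-1}$ if $h'(t)>0$, and $h'\le-a$ on $T_{j+1}$ if $h'(t)<0$. In
either case there is a block $T\subset U_j$, of length $b\ge b_j/80$, on which
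$|h(s)-h(s')|\ge a|s-s'|$. Consequently
\[
\int_Th^2\ \ge\ \frac1{2b}\int_T\int_T\bigl(h(s)-h(s')\bigr)^2\,ds\,ds'\ \ge\
\frac{a^2b^3}{12},
\]
and solving for $a$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\theta\in K_n$ and $h=\theta-u$. By convexity of the square,
$\int_k^{k+1}h^2\le(h_k^2+h_{k+1}^2)/2$. Each point lies in at most three of the sets
$U_j$, so $\sum_j\int_{U_j}h^2\le3\|h\|^2$. Now sum the inequality of
Lemma~\ref{abel} over $j$. The maximum there is zero for $j=1$ and $j=2m$ by
Lemma~\ref{mesh}(i), and is bounded by Lemma~\ref{slope} for all other $j$. The
Cauchy--Schwarz inequality then gives $\langle z,h\rangle\le A\|h\|+B$, where
\[
A=\Bigl(\sum_{j=1}^{2m}\xi_j^2\Bigr)^{1/2}
 +C\Bigl(\sum_{j=2}^{2m-1}\frac{M_j^2}{b_j^3}\Bigr)^{1/2},
\qquad B=\sum_{j=2}^{2m-1}M_j\kappa_j .
\]
Neither $A$ nor $B$ depends on $\theta$. By Lemma~\ref{abel} and
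Lemma~\ref{mesh}(iii),
\[
\E A^2\le C\sigma^2m,\qquad
\E B\le\sigma\sum_{j=2}^{2m-1}\sum_{i\in U_j}b_j^{3/2}\nu_i
\le C\sigma n^{1/2}m^{-3/2}\sum_{i=1}^n d(i)\,\nu_i .
\]
Write $v=V((I-P_L)u)$. Since $d(1)=d(n)=0$, integration by parts gives
\[
\sum_{i=1}^n d(i)\,\nu_i=\int_1^n d'(t)\,u'(t)\,dt
=2u\Bigl(\frac{n+1}{2}\Bigr)-u_1-u_n\le2v .
\]
The last step holds because its left side is unchanged when $u$ is replaced by
$(I-P_L)u$.

Finally, choose $m=\lceil n^{1/5}(1+v/\sigma)^{2/5}\rceil$. Then $m^5\ge n$, as
required, and $v\,n^{1/2}m^{-3/2}\le\sigma m$. Hence
\[
\E(A^2+2B)\le C\sigma^2m\le C\sigma^2n^{1/5}(1+v/\sigma)^{2/5}=Cn\rho(u).\qedhere
\]
\end{proof}

\section{Model Misspecification}\label{sec:mis}

Proposition~\ref{key} applies to any concave sequence $u$, whether or not it is the
mean of $y$. It therefore also gives an oracle inequality with leading constant one.

\begin{theorem}\label{mis}
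Let $\theta^*\in\R^n$ and $u\in K_n$. Under \eqref{noise},
\[
R(\hat\theta,\theta^*)\le\frac1n\|u-\theta^*\|^2+C\rho(u).
\]
If $z\sim N(0,\sigma^2I)$, then for each $x>0$, with probability at least $1-e^{-x}$,
\[
\frac1n\|\hat\theta-\theta^*\|^2\le\frac1n\|u-\theta^*\|^2+C\rho(u)+\frac{4\sigma^2x}{n}.
\]
\end{theorem}

The choice $u=\Pi_{K_n}(\theta^*)$ recovers Theorem 4.1 of \citet{Cha16}. Indeed, put
$\mu^*=(I-P_L)\theta^*$. Since $K_n+L=K_n$, we have
$(I-P_L)u=\Pi_{K_n}(\mu^*)=\Pi_{K_n\cap L^\perp}(\mu^*)$ and
$u-\theta^*=\Pi_{K_n}(\mu^*)-\mu^*$, which are the quantities used there.

\begin{proof}[Proof of Theorem \ref{mis}]
Define
\[
G(z)=\max_{g\in K_n-u}\bigl(2\langle z,g\rangle-\|g\|^2\bigr)\ge0 .
\]
Expanding the projection inequality
$\|y-\hat\theta\|^2+\|\hat\theta-u\|^2\le\|y-u\|^2$ and applying
Proposition~\ref{key}, we get
\[
\|\hat\theta-\theta^*\|^2-\|u-\theta^*\|^2
\le2\langle z,\hat\theta-u\rangle-\|\hat\theta-u\|^2\le G(z)\le A^2+2B .
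\]
This proves the first claim. The second follows from \eqref{conc} once we know that
$\sqrt G$ is $1$-Lipschitz. The maximum defining $G(z)$ is attained at
$p=\Pi_{K_n-u}(z)$, and the projection inequality for $p$ reads
\[
2\langle z,g\rangle-\|g\|^2\le G(z)-\|g-p\|^2\qquad\text{for all } g\in K_n-u .
\]
Taking $g=0$ shows that $\|p\|^2\le G(z)$. For $w\in\R^n$, add
$2\langle w,g\rangle=2\langle w,p\rangle+2\langle w,g-p\rangle$ to both sides and
maximize over $g$. This gives
\[
G(z+w)\le G(z)+2\|w\|\|p\|+\|w\|^2\le\bigl(\sqrt{G(z)}+\|w\|\bigr)^2 .\qedhere
\]
\end{proof}

\end{document}
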